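\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsfonts,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\sr}{\sqrt{\rho}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\BD}{\mathcal{B}}
\newcommand{\Di}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\Wt}{\widetilde{W}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Main}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
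\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Quasineutral limit and persistent plasma oscillations\\
for Korteweg type fluids of finite energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the limit of vanishing Debye length $\la$ for global weak solutions of the
Navier--Stokes--Poisson--Korteweg system in $\R^3$, with degenerate viscosity and ill prepared
data. We assume only that the energy is bounded. The adiabatic exponent is any $\gamma>1$, and the
capillarity $\ka$ may be fixed or may vanish, provided that $\sqrt\ka\gg\la|\log\la|$. This
condition is optimal up to the logarithm, and it can be dropped if the Bresch--Desjardins entropy
of the data is bounded. We prove that the velocity and the scaled electric field converge strongly
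once a plasma oscillation is subtracted. The limit velocity solves the incompressible
Navier--Stokes equations, and the amplitude of the oscillation solves a linear transport diffusion
equation. The oscillation does not disperse, which corrects part of a theorem of Donatelli and
Marcati. We also construct global weak solutions for all data of finite energy.
\end{abstract}

\tableofcontents

\section{Introduction and plan of the paper}
\subsection{Introduction}

A viscous gas of electrons moving through a fixed background of ions is commonly modelled by the
compressible Navier--Stokes equations coupled with the Poisson equation. If the free energy also
depends on the density gradient, the stress acquires a capillary part. This leads to the
Navier--Stokes--Poisson--Korteweg system in $\R^3$,
\begin{equation}\label{sys}
\begin{aligned}
\partial_t\rho+\dive(\rho u)&=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)+\nabla\rho^\gamma
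 &=\dive(\rho D(u))+\rho\nabla\Phi+\ka\rho\nabla\Delta\rho,\\
\la^2\Delta\Phi&=\rho-1 .
\end{aligned}
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the potential $\Phi$, and $D(u)$ is the
symmetric part of $\nabla u$. The parameters are the adiabatic exponent $\gamma>1$, the
capillarity $\ka\in(0,1]$ and the scaled Debye length $\la\in(0,1]$. In the quasineutral limit
$\la\to0$ one expects $\rho\to1$ and an incompressible flow. For ill prepared data, however, the
gradient part of the velocity and the field $\la\nabla\Phi$ exchange energy at the plasma
frequency $1/\la$.

These oscillations were described for the Vlasov--Poisson system by Grenier \cite{G96} and
Masmoudi \cite{M01}. For the Navier--Stokes--Poisson system, convergence to a smooth limit was
studied in \cite{WJ06,JLW08,JLL09}. For weak limits and no capillarity, Donatelli and Marcati
\cite{DM12} obtained a limit equation that contains a defect measure of the electric field. With
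capillarity, the limit was considered in \cite{BDD05} for thermalized electrons, in \cite{LY15} for
strong solutions, and in \cite{WY18} for well prepared data and vanishing viscosity. Low Mach
number limits of related models, in which the acoustic waves disperse, are treated in
\cite{AHM20,CDH26}.

The work closest to ours is that of Donatelli and Marcati \cite{DM15}. They take $\ka=1$ and
$\gamma>3/2$, and they use uniform bounds on both the energy and
$\|\nabla\sqrt{\rho_0}\|_{L^2}$, that is, on the Bresch--Desjardins (BD) entropy \cite{BDL03}.
Their main theorem states that the solenoidal part of $\rho u$ converges in $L^2_tL^p_{loc}$,
$p\le3/2$, to a solution of the incompressible Navier--Stokes equations, and that the gradient
part tends strongly to zero. We improve this theorem in three ways.

\begin{itemize}
\item \emph{Hypotheses.} The bound on the BD entropy is removed, and every $\gamma>1$ is allowed.
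The entropy need not even be finite: we construct solutions for all data of finite energy. The
existence theorems for the Navier--Stokes--Korteweg system in \cite{AS22,JP26}, which are set on
the torus, assume $\nabla\sqrt{\rho_0}\in L^2$.
\item \emph{Capillarity.} We allow $\ka\to0$ as long as $\sqrt\ka\gg\la|\log\la|$. For
$\ka\le\la^2$ we show that bounded energy does not even imply $\rho\to1$. Under the entropy bound
of \cite{DM15}, every $\ka=\ka(\la)\in(0,1]$ is allowed.
\item \emph{Conclusion.} We determine $\sr\,u$ and $\la\nabla\Phi$ up to errors that vanish
strongly in $L^2_tL^2_{loc}$. The description contains an oscillation of size one. In particular
the gradient part of the momentum does \emph{not} tend to zero in general, so parts (ii) and (iv)
of the main theorem of \cite{DM15} fail as stated.
\end{itemize}

The reason for the last point is visible in the linearized inviscid system. Its frequency is
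$(\la^{-2}+\gamma|\xi|^2+\ka|\xi|^4)^{1/2}$, so at bounded wave numbers the group velocity is
$O(\la)$, and the waves have no time to disperse.

The proof rests on two estimates. The first says that the capillary and electric forces together
dissipate the BD entropy on the time scale $\la/\sqrt\ka$, however large it is initially. The
second excludes concentration of kinetic energy near vacuum, which is the main danger when $\ka$
is small. For this we show that every weak solution is renormalized in the velocity, a notion due
to Lacroix-Violet and Vasseur \cite{LV18} and adapted to constant capillarity by Antonelli and
Spirito \cite{AS22}. We then apply a virial argument, modelled on the moment lemma of Lions and
Perthame \cite{LP92}, to the fluid that moves faster than $\la^{-5/8}$. The filtering of the
oscillations and the form of the amplitude equation go back to \cite{G96,M01}; see also
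\cite{JLL09}.

\subsection{Plan of the paper}
Section \ref{S2} contains the statements and Section \ref{S3} two tools. In Section \ref{S4} we
prove the entropy estimate and construct the solutions. Sections \ref{S5}, \ref{S6} and \ref{S7}
deal with the density, the velocity and the electric field. The Main Theorem is proved in Section
\ref{S8}. Section \ref{S9} gives two examples and lists what remains open.

\section{Statement of the problem and main results}\label{S2}

We write $\|\cdot\|$ for the norm of $L^2(\R^3)$, we put $u=0$ on $\{\rho=0\}$, and we set
\[
m=\rho u,\qquad \Lambda=\sr\,u,\qquad E=\la\nabla\Phi,\qquad
\sigma=\frac{\rho-1}{\la}=\dive E,\qquad \delta=\frac{\la}{\sqrt\ka}.
\]
The energy is
\[
\En=\int_{\R^3}\Big(\frac{|\Lambda|^2}2+\pi(\rho)+\frac\ka2|\nabla\rho|^2+\frac{|E|^2}2\Big)dx,
\qquad \pi(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1}.
\]
The initial data, with $m_0=\sqrt{\rho_0}\Lambda_0$, are only required to satisfy
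\begin{equation}\label{ID}\tag{\textbf{ID}}
\rho_0\ge0,\quad \Lambda_0=0\text{ on }\{\rho_0=0\},\quad \curl E_0=0,\quad
\la\dive E_0=\rho_0-1,\quad \En_0<\infty .
\end{equation}
With $S$ standing for $\sr D(u)$, the momentum equation reads
\begin{equation}\label{mom}
\begin{gathered}
\partial_tm=\frac E\la+\dive\F,\qquad
\F=E\otimes E-\tfrac12|E|^2\Id-\Lambda\otimes\Lambda+\sr\,S+\F_0,\\
\F_0=\tfrac\ka2\big(\Delta(\rho^2-1)-|\nabla\rho|^2\big)\Id
 -\ka\nabla\rho\otimes\nabla\rho-(\rho^\gamma-1)\Id .
\end{gathered}
\end{equation}
Our notion of solution is modelled on \cite{AS22}, except that the BD regularity is required only
for positive times.

\begin{definition}\label{def}
A triple $(\rho,u,\Phi)$ with $\rho\ge0$ is a \emph{weak solution} if there is a tensor $\T$, with
symmetric part $S$, such that the following hold.
\begin{itemize}
\item The Poisson equation holds for a.e.\ $t$. The continuity equation and \eqref{mom} hold in
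the sense of distributions, with initial values $\rho_0$ and $m_0$.
\item For a.e.\ $t>0$,
\begin{equation}\label{energy}
\En(t)+\int_0^t\|S\|^2ds\le\En_0 .
\end{equation}
\item For $t>0$ we have $\nabla m=\sr\,\T+2\Lambda\otimes\nabla\sr$, and
\[
\BD(t):=\esssup_{s>t}\|\nabla\sr(s)\|^2
+\int_t^\infty\Big(\|\T\|^2+\|\nabla\rho^{\gamma/2}\|^2+\ka\|\Delta\rho\|^2+\|\sigma\|^2\Big)ds
<\infty .
\]
\end{itemize}
\end{definition}

\begin{theorem}\label{exist}
Let $\gamma>1$. There is $C_0=C_0(\gamma)$ such that, for all $\la,\ka\in(0,1]$ and all data
satisfying \eqref{ID}, there exists a global weak solution with
\begin{equation}\label{BD}
\BD(t)\le C_0\En_0+C_0\min\Big\{\|\nabla\sqrt{\rho_0}\|^2,\
\En_0\,\frac{\delta}{\ka t}\,e^{-t/(3\delta)}\Big\}\qquad\text{for all }t>0 .
\end{equation}
The first entry of the minimum may be $+\infty$.
\end{theorem}

Let $\QQ=\nabla\Delta^{-1}\dive$ and $\PP=I-\QQ$. Consider a sequence $\la\to0$, capillarities
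$\ka=\ka(\la)\in(0,1]$, and data satisfying \eqref{ID} with bounded energies. After extracting a
subsequence we may assume that
\begin{equation}\label{data}
\En_0^\la\to e_0<\infty,\qquad \PP\Lambda_0^\la\rightharpoonup U_0,\qquad
\QQ\Lambda^\la_0+iE_0^\la\rightharpoonup W_0\quad\text{weakly in }L^2(\R^3).
\end{equation}

\begin{Main}\label{main}
Let $\gamma>1$, assume \eqref{data}, and assume one of the two conditions
\[
\mathbf{(A)}\quad \sup_\la\big\|\nabla\sqrt{\rho_0^\la}\big\|<\infty,\qquad\qquad
\mathbf{(B)}\quad \frac{\la|\log\la|}{\sqrt\ka}\longrightarrow0 .
\]
Let $(\rho^\la,u^\la,\Phi^\la)$ be any weak solutions that satisfy \eqref{BD}. Then there are a
real field $U=\PP U$ and a complex field $W=\QQ W$, both in
$C_w([0,\infty);L^2)\cap L^2(0,\infty;\dot H^1)$, such that the following hold along a
subsequence, for all $\tau,T>0$.
\begin{itemize}
\item[\bf(i)] $\sqrt{\rho^\la}-1\to0$ in $L^\infty(0,\infty;L^2(\R^3))$, and
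\[
\int_\tau^\infty\|\rho^\la-1\|^2dt=O(\la^2),\qquad
\int_\tau^\infty\ka\|\nabla\rho^\la\|^2dt=O(\la\sqrt\ka).
\]
\item[\bf(ii)] Strongly in $L^2(0,T;L^2_{loc}(\R^3))$,
\[
\sqrt{\rho^\la}u^\la-U-\re\big(e^{-it/\la}W\big)\longrightarrow0,\qquad
\la\nabla\Phi^\la-\im\big(e^{-it/\la}W\big)\longrightarrow0 .
\]
\item[\bf(iii)] The pair $(U,W)$ takes the initial value $(U_0,W_0)$, solves
\begin{equation}\label{limit}
\partial_tU+\PP(U\cdot\nabla U)=\tfrac12\Delta U,\qquad
\partial_tW+\QQ(U\cdot\nabla W)=\tfrac12\Delta W
\end{equation}
in the sense of distributions, and satisfies, for all $t\ge0$,
\begin{equation}\label{limen}
\|U(t)\|^2+\|W(t)\|^2+\int_0^t\big(\|\nabla U\|^2+\|\nabla W\|^2\big)ds\le2e_0 .
\end{equation}
\item[\bf(iv)] $\PP\Lambda^\la\to U$ strongly in $L^2(0,T;L^2_{loc})$, while for every compact
set $K$
\[
\int_0^T\!\!\int_K|\QQ\Lambda^\la|^2\,dxdt\longrightarrow\frac12\int_0^T\!\!\int_K|W|^2\,dxdt .
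\]
If $W_0\ne0$, then $\QQ m^\la$ does not tend to zero in $L^1_{loc}((0,T)\times\R^3)$, and $m^\la$
does not converge a.e.\ in $(0,T)\times\R^3$.
\item[\bf(v)] Suppose that $2e_0=\|U_0\|^2+\|W_0\|^2$ and $U_0,W_0\in H^1$. Let $T_*$ be the
lifespan of the strong Navier--Stokes solution with datum $U_0$, and let $T<T_*$. Then on $[0,T]$
the limit is unique, the convergences in {\rm(ii)} hold in $L^\infty(0,T;L^2(\R^3))$ for the whole
sequence, and $\pi(\rho^\la)+\ka|\nabla\rho^\la|^2\to0$ in $L^\infty(0,T;L^1(\R^3))$. On this
interval $\QQ\Lambda^\la\to0$ if and only if $W_0=0$.
\end{itemize}
\end{Main}

\begin{remark}\label{rem}
In case (A) only the first entry of the minimum in \eqref{BD} is used. This is the usual BD
estimate, on which \cite{DM15} also relies.

If $\ka$ is fixed, (B) holds automatically, so bounded energy is the only assumption on the data.
In this case \eqref{L2} below gives $\rho^\la-1\to0$ in $L^\infty(0,\infty;H^s)$ for $s<1$. Since
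$|\sr-1|^2\le|\rho-1|$, it follows that $m^\la-\Lambda^\la\to0$ in $L^\infty(0,\infty;L^p)$ for
$1\le p\le3/2$. Thus (iv) contains the convergence of $\PP m^\la$ stated in \cite{DM15}. The
convergence of the density in $L^{2/s}_tH^{1+s}_{loc}$ stated there follows by interpolation under
(A) in the situation of (v); we do not assert this endpoint in general.
\end{remark}

\section{Notations and mathematical tools}\label{S3}
\subsection{Notations}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$, $\langle\cdot,\cdot\rangle$ for the Hermitian
product of $L^2$, and $L^p_tX$ for $L^p$ in time with values in $X$. We use
$(\nabla u)_{ij}=\partial_ju_i$, $(\dive M)_i=\partial_jM_{ij}$ and $A(u)=\nabla u-D(u)$. We fix
an even mollifier $\eta_r\ge0$ supported in $B(0,r)$. The superscript $\la$ is omitted from now
on. For $t>0$ the momentum equation of a weak solution can be written as
\begin{equation}\label{mom2}
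\partial_tm+\dive(\Lambda\otimes\Lambda)=\dive G+f,\qquad
G=\sr\,S+\ka\rho\Delta\rho\,\Id,\qquad
f=\frac{\rho E}\la-\nabla\rho^\gamma-\ka\Delta\rho\nabla\rho ,
\end{equation}
where $G$ and $f$ are locally integrable.

\subsection{Inequalities for the density}
Since $\rho-1=\la\dive E$, Plancherel's theorem gives
\begin{equation}\label{L2}
\|\rho-1\|^2\le\la\|\nabla\rho\|\,\|E\|\le\delta\,\En .
\end{equation}
The first inequality in the next lemma is of the type proved by Lions and Villani \cite{LV95}.

\begin{lemma}\label{root}
If $\rho\ge0$ and $\rho-1\in H^2(\R^3)$, then
\[
\|\nabla\sr\|_4^2\le\tfrac34\|\Delta\rho\|,\qquad\|\nabla\sr\|^2\le\|\rho-1\|\,\|\Delta\rho\| .
\]
\end{lemma}
\begin{proof}
Let $a>0$ and $g=|\nabla\rho|^2/(\rho+a)$. Integration by parts and the identity
$\|\nabla^2\rho\|=\|\Delta\rho\|$ give
\[
\|g\|^2=\int\frac{\Delta\rho|\nabla\rho|^2+2\nabla^2\rho\nabla\rho\cdot\nabla\rho}{\rho+a}\,dx
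\le3\|\Delta\rho\|\,\|g\| .
\]
Letting $a\to0$ proves the first inequality. The second follows by integrating
$4|\nabla\sr|^2=|\nabla\rho|^2+4(1-\rho)|\nabla\sr|^2$ and using
$\|\nabla\rho\|^2\le\|\rho-1\|\,\|\Delta\rho\|$.
\end{proof}

\subsection{Weak solutions are renormalized}
For a weak solution and a.e.\ $t>0$, the function $\rho(t)$ is continuous, and
$\nabla u=\T/\sr$ on the open set $\{\rho(t)>0\}$. In \cite{LV18,AS22,JP26} the identity below is
derived for systems with an added drag force. No drag is needed here.

\begin{lemma}\label{renorm}
Let $F\in C_c^\infty((0,\infty)\times\R^3)$. Every weak solution satisfies
\[
\partial_t(\rho F)+\dive(mF)=\dive(GF_u)-G:\nabla F_u+f\cdot F_u-\rho^{3/2}F_\rho\tr S
\]
in the sense of distributions for $t>0$. Here $F$ and its partial derivatives $F_\rho,F_u$ are
evaluated at $(\rho,u)$, and they vanish on $\{\rho=0\}$.
\end{lemma}

\begin{proof}
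In this proof constants may depend on the solution, and all norms are taken on a compact
neighbourhood of the support of a test function $\psi$. Put $\Psi(\rho,m)=\rho F(\rho,m/\rho)$,
$\rho_r=\eta_r*\rho$, $m_r=\eta_r*m$ and $X_r=\eta_r*\big(\psi\Psi_m(\rho_r,m_r)\big)$. The
mollified equations give
\begin{equation}\label{molli}
-\iint\Psi(\rho_r,m_r)\partial_t\psi
=\iint\Big(f\cdot X_r-\psi\Psi_\rho(\rho_r,m_r)\dive m_r\Big)
+\iint(\Lambda\otimes\Lambda-G):\nabla X_r .
\end{equation}
The fields $X_r$ are uniformly bounded, they converge in measure to $X=\psi F_u(\rho,u)$, and
$|\nabla X_r|\le C/r$. Since $f$ and $\dive m$ are locally integrable, only the last integral
needs attention.

Choose $a\in(0,1/2)$ such that $F=0$ unless $2a\le\sr\le1/(2a)$. Let $\Omega_r(t)$ be the set of
points $x$ for which the oscillation of $\sr(t)$ on $B(x,2r)$ exceeds $a$. On this set Morrey's
inequality gives $a^4\le Cr\int_{B(x,2r)}|\nabla\sr|^4$. Put $h(t)=\|\Delta\rho(t)\|\in L^2_t$. By
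Lemma \ref{root},
\[
|\Omega_r(t)|\le Cr^4h(t)^2,\qquad\text{and}\qquad
\Omega_r(t)=\emptyset\ \text{ unless }\ t\in I_r:=\{rh^2\ge c\}.
\]
Moreover $|I_r|\le Cr\int_{I_r}h^2\,dt=o(r)$.

If $x\notin\Omega_r(t)$, then either $X_r$ and $\nabla X_r$ vanish at $x$, or $a\le\sr\le1/a$ on
$B(x,2r)$. In the second case $u_r=m_r/\rho_r$ satisfies, for $y\in B(x,r)$,
\[
\nabla u_r(y)=\frac1{\rho_r(y)}\int\rho(z)\big(u(z)-u_r(y)\big)\otimes\nabla\eta_r(y-z)\,dz .
\]
Poincar\'e's inequality bounds this by $C$ times the mean of $|\T|$ over $B(y,r)$. Since
$\Psi_m(\rho_r,m_r)=F_u(\rho_r,u_r)$, we obtain
\[
|\nabla X_r(x)|\le C+Cr^{-3}\int_{B(x,2r)}\big(|\T|+|\nabla\rho|\big)
\qquad\text{for }x\notin\Omega_r(t).
\]
Also $\|\one_{\Omega_r}\nabla X_r\|\le Crh$. Therefore $\nabla X_r\rightharpoonup\nabla X$ weakly
in $L^2_{t,x}$.

The part of $G$ on $\{\sr\le1/a\}$ lies in $L^2_{t,x}$. The remaining part meets $\nabla X_r$ only
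on $\Omega_r$. As $\rho\in L^\infty_tL^6$, we have $G\in L^2_tL^{3/2}$, and
\[
\iint_{\Omega_r}|G||\nabla X_r|\le Cr^{1/3}\int h^{2/3}\|G\|_{3/2}\,dt\longrightarrow0 .
\]
Hence $\iint G:\nabla X_r\to\iint G:\nabla X$.

In the convective term, the times in $I_r$ contribute at most $C|I_r|/r\to0$. At all other times
$X_r$ is supported in $\{a\le\sr\le1/a\}$. Let $v=\zeta(\rho)u$, where
$\zeta\in C_c^\infty(0,\infty)$ equals one near $[a^2,a^{-2}]$. Then
$|\nabla v|\le C(|\T|+|\Lambda||\nabla\rho|)$ and $\nabla\rho\in L^2_tL^6$, so
$v\in L^2_tW^{1,3/2}\subset L^2_tL^3$. It follows that
\[
|\dive(\rho v\otimes v)|\le C|v|\big(|\T|+|\Lambda||\nabla\rho|\big)\in L^1_{t,x}.
\]
Integrating by parts and using dominated convergence, we find that
$\iint\Lambda\otimes\Lambda:\nabla X_r\to-\iint X\cdot\dive(m\otimes u)$. We can now let $r\to0$
in \eqref{molli}. The lemma follows from the identity
$\Psi_\rho\dive m+\Psi_m\cdot\dive(m\otimes u)=\dive(mF)+\rho^2F_\rho\dive u$, valid on
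$\{\rho>0\}$.
\end{proof}

\section{Uniform estimates and existence}\label{S4}
\subsection{Decay of the BD entropy}
The difference between the BD entropy and the energy is
\[
I=\int_{\R^3}\Big(m\cdot\nabla\log\rho+\frac\rho2|\nabla\log\rho|^2\Big)dx
=\int_{\R^3}\big(2\Lambda\cdot\nabla\sr+2|\nabla\sr|^2\big)dx .
\]
The next proposition shows that \eqref{BD} is a consequence of the differential form of the BD
inequality.

\begin{proposition}\label{decay}
Let $(\rho,\Lambda,E)$ satisfy the Poisson equation and $\En(t)\le\En_0$. Assume that $I$ is
locally absolutely continuous on $[0,\infty)$ and that
\[
I'+\Di\le2s,\qquad\text{where}\quad\Di\ge\ka\|\Delta\rho\|^2+\|\sigma\|^2,\quad s\ge0,\quad
\int_0^\infty s\,dt\le\En_0 .
\]
Then, for every $t>0$, both $\esssup_{(t,\infty)}\|\nabla\sr\|^2$ and $\int_t^\infty\Di$ are at
most
\[
6\En_0+\min\Big\{3\|\nabla\sqrt{\rho_0}\|^2,\ 18\,\En_0\frac\delta{\ka t}e^{-t/(3\delta)}\Big\}.
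\]
\end{proposition}

\begin{proof}
Let $y=\|\nabla\sr\|^2$ and $Y(t)=I(t)-4\En_0+2\int_t^\infty s$. Since
$y-2\En_0\le I\le3y+2\En_0$, we have
\[
y-6\En_0\le Y\le3y,\qquad Y'\le-\Di .
\]
So both quantities are at most $Y(t)+6\En_0$, and $Y(t)\le3y(0)$. Lemma \ref{root} and \eqref{L2}
give
\[
y\le\la\|\sigma\|\,\|\Delta\rho\|\le\frac\delta2\Di,\qquad
y^2\le\delta\En_0\|\Delta\rho\|^2\le\frac{\delta\En_0}\ka\Di .
\]
Thus, as long as $Y>0$,
\[
Y'\le-\frac{\ka Y^2}{9\delta\En_0}\qquad\text{and}\qquad Y'\le-\frac{2Y}{3\delta}.
\]
The first inequality yields $Y(t/2)\le18\delta\En_0/(\ka t)$. The second, used on $(t/2,t)$, gives
the additional factor $e^{-t/(3\delta)}$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Here $\la$ and $\ka$ are fixed. As in \cite{BD06,VY16}, we regularize by a diffusion in the
continuity equation, a cold pressure and a capillarity of higher order.

\medskip\noindent\emph{Step 1. The approximate problem.}
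Let $\e\in(0,1)$, $\omega(\rho)=\rho^{-8}-1+8(\rho-1)$ and $\pi_\e=\pi+\e\omega$. We consider
\begin{equation}\label{app}
\begin{gathered}
\partial_t\rho+\dive J=0,\qquad\la\partial_tE=-\QQ J,\qquad
\partial_t(\rho u)+\dive(u\otimes J)=\dive(\rho D(u))+\rho\nabla\mu,\\
J=\rho u-\e\nabla\rho,\qquad\mu=\Phi-\pi_\e'(\rho)+\ka\Delta\rho-\e\Delta^2\rho ,
\end{gathered}
\end{equation}
with the data
\[
\rho_0^r=r+(1-r)\eta_r*\rho_0,\qquad E_0^r=(1-r)\eta_r*E_0,\qquad
u_0^r=\Lambda_0/\sqrt{\rho_0^r}.
\]
These data satisfy the Poisson equation, which is then propagated. By convexity, neither $\En_0$
nor $\|\nabla\sqrt{\rho_0}\|$ is increased. We let $r=r(\e)\to0$ so slowly that
$\e\big(\|\Delta\rho_0^r\|^2+\|\omega(\rho_0^r)\|_1+\|\nabla\sqrt{\rho_0^r}\|^2\big)\to0$. Put
$\En_\e=\En+\e\int(\omega(\rho)+\frac12|\Delta\rho|^2)$, so that $\limsup\En_\e(0)\le\En_0$.
Testing the momentum equation with $u$ gives, for smooth solutions,
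\begin{equation}\label{appen}
\begin{gathered}
\En_\e'+\|\sr D(u)\|^2+\e\Di_\e=0,\\
\Di_\e:=-\int\nabla\rho\cdot\nabla\mu
=\|\sigma\|^2+\int\pi_\e''(\rho)|\nabla\rho|^2+\ka\|\Delta\rho\|^2+\e\|\nabla\Delta\rho\|^2 .
\end{gathered}
\end{equation}
For fixed $\e$, a bound on $\En_\e$ controls $\rho-1$ in $H^2\subset C^{1/2}$. It also bounds
$\rho$ from below. Indeed, if $\rho(x)=a<1/4$, then $\rho\le2a$ on a ball of radius $ca^2$, so
that $\int\omega(\rho)\ge c'a^{-2}$.

Let $\Pi_n$ be the projection on the frequencies $|\xi|\le n$. Given
$u\in C([0,T];\Pi_nL^2)$, the first equation of \eqref{app} is linear and parabolic with smooth
bounded coefficients. Its solution is bounded below by a positive constant and satisfies
$\rho-1\in C([0,T];H^k)$ for all $k$. The second equation determines $E$. The projection of the
third can be solved for $\partial_tu$, because $\Pi_n\rho\Pi_n$ is invertible on $\Pi_nL^2$. The
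contraction principle gives a local solution with $u(0)=\Pi_nu_0^r$. This solution satisfies
\eqref{appen}, and is therefore global. Uniformly in $n$, we have $c\le\rho\le C$ and, by Korn's
inequality and the equations,
\begin{equation}\label{reg}
\rho-1\in L^\infty_tH^2\cap L^2_tH^3,\quad\partial_t\rho\in L^2_tL^2,\quad
u\in L^\infty_tL^2\cap L^2_tH^1,\quad\partial_t\Pi_n(\rho u)\in L^2_tH^{-2}.
\end{equation}
Since $\rho u$ is bounded in $L^2_tH^1$, we have $(I-\Pi_n)(\rho u)\to0$ in $L^2_{t,x}$. By the
Aubin--Lions lemma, along a subsequence $n\to\infty$, $\rho$ converges in
$C_tH^1_{loc}\cap L^2_tH^2_{loc}$ and $u$ converges in $L^2_tL^2_{loc}$. This suffices for all the
terms; the one of highest order is $\e\int\nabla\Delta\rho\cdot\Delta(\rho\varphi)$, for a test
function $\varphi$. We obtain a solution of \eqref{app} with the regularity \eqref{reg}, with
$\partial_tm\in L^2_tH^{-2}$, and with $\En_\e(t)+\int_0^t\|\sr D(u)\|^2\le\En_\e(0)$.

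\medskip\noindent\emph{Step 2. The entropy estimate.}
Put $w=\nabla\log\rho$ and $b=u-\e w$, so that $J=\rho b$. The continuity equation gives
$\rho(\partial_t+b\cdot\nabla)w_i=-\partial_j(\rho\,\partial_ib_j)$. By \eqref{reg},
\[
w\in L^2_tH^2,\qquad\partial_tw\in L^2_tH^{-1},\qquad m\in L^2_tH^1,\qquad
\partial_tm\in L^2_tH^{-2}.
\]
Hence $I$ is absolutely continuous and the product rule applies. We find
\begin{align*}
\frac d{dt}\int\rho u\cdot w&=\int\rho\,\partial_ib_j\,\partial_ju_i-\int\rho D(u):\nabla w-\Di_\e,\\
\frac d{dt}\int\frac\rho2|w|^2&=\int\rho\big(D(u)-\e\nabla w\big):\nabla w .
\end{align*}
As $\partial_ib_j\partial_ju_i=|D(u)|^2-|A(u)|^2-\e\nabla w:D(u)$, the sum of these identities is
\[
I'+\|\sr A(u)\|^2+\Di_\e=\int\rho\big(|D(u)|^2-\e\nabla w:D(u)-\e|\nabla w|^2\big)
\le2\|\sr D(u)\|^2 .
\]
We apply Proposition \ref{decay}, noting that
$\int\pi''(\rho)|\nabla\rho|^2=\frac4\gamma\|\nabla\rho^{\gamma/2}\|^2$. It yields \eqref{BD} for
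the approximate solutions, with $\T=\sr\nabla u$ and with $\En_\e(0)$ in place of $\En_0$. It also
bounds $\e\int_\tau^\infty\|\nabla\Delta\rho\|^2$ for each $\tau>0$, and
$\e\|\nabla\sr(t)\|$ uniformly in $t\ge0$.

\medskip\noindent\emph{Step 3. Compactness as $\e\to0$.}
We now write $\rho_\e,u_\e$ for the approximate solutions and pass to subsequences. By the
Aubin--Lions lemma, $\rho_\e\to\rho$ a.e., in $C([0,T];L^2_{loc})$ and in
$L^2(\tau,T;H^1_{loc})$, for all $0<\tau<T$.

The derivative $\partial_tm_\e$ is bounded in $L^2(0,T;H^{-N}_{loc})$ for some $N$. For the terms
in \eqref{mom} this follows from the energy. The additional terms are
$2\e\dive(\Lambda_\e\otimes\nabla\sqrt{\rho_\e})$, $9\e\nabla\rho_\e^{-8}$ and
$-\e\rho_\e\nabla\Delta^2\rho_\e$. The first is controlled by Step 2 and the second by $\En_\e$.
For the third, integration by parts gives
\[
\e\Big|\int\Delta\rho_\e\,\Delta\dive(\rho_\e\varphi)\Big|
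\le C_\varphi\,\e\big(1+\|\rho_\e-1\|_{H^2}^2\big)\le C_\varphi',
\]
because the top order term equals $-\frac\e2\int|\Delta\rho_\e|^2\dive\varphi$. Thus $m_\e$
converges, uniformly on $[0,T]$ in the sense of distributions, to some $m$ with $m(0)=m_0$. Since
$m_\e$ is bounded in $L^2(\tau,T;W^{1,1}_{loc})$, the convergence also holds a.e. By Fatou's
lemma, $m=0$ a.e.\ on $\{\rho=0\}$.

Define $u=m/\rho$ on $\{\rho>0\}$. Let $E$ be the weak limit of $E_\e$, and let $\T$ be
$\one_{\{\rho>0\}}$ times the weak limit of $\sqrt{\rho_\e}\nabla u_\e$. The continuity and
Poisson equations pass to the limit. The bounds \eqref{energy} and \eqref{BD} follow by lower
semicontinuity.

For $\zeta\in C_c^\infty(0,\infty)$, the fields $\zeta(\rho_\e)u_\e$ converge a.e. As in the proof
of Lemma \ref{renorm}, they are bounded on $(\tau,T)$ in
$L^\infty_tL^2\cap L^2_tL^3_{loc}\subset L^{8/3}_{loc}$. Hence
\begin{equation}\label{strongcut}
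\zeta(\rho_\e)u_\e\longrightarrow\zeta(\rho)u\quad\text{in }L^2(\tau,T;L^2_{loc}).
\end{equation}

\medskip\noindent\emph{Step 4. The limit equation.}
Let $\beta\in C_c^\infty(0,\infty)$. By \eqref{reg} we may test \eqref{app} with
$\beta(\rho_\e)\varphi$. Omitting the index $\e$, we get
\[
\partial_t(\beta m)+\dive(\beta u\otimes J)
=\beta\big(\dive(\rho D(u))+\rho\nabla\mu\big)-\rho^2\beta'u\dive b .
\]
Let $\varphi$ be supported in $t>\tau$. By Lemma \ref{root}, $\Delta(\rho\beta\varphi)$ and
$\beta'\Delta\log\rho$ are locally bounded in $L^2_{t,x}$. So
$\e\iint\nabla\Delta\rho\cdot\Delta(\rho\beta\varphi)=O(\sqrt\e)$, and the other terms with a
factor $\e$ are $O(\e)$. By \eqref{strongcut} and the strong convergence of $\nabla\rho_\e$, each
remaining term is the product of a strongly and a weakly convergent sequence in $L^2_{loc}$.
Therefore the limit satisfies, for $t>0$,
\begin{equation}\label{cut}
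\partial_t(\beta m)+\dive(\beta\Lambda\otimes\Lambda)
=\dive(\beta G)+\beta f-\rho\beta'\big(2S\nabla\sr+\ka\Delta\rho\nabla\rho+\Lambda\tr S\big).
\end{equation}
In the same way, $\nabla(\beta m)=\beta\sr\,\T+2(\beta+\rho\beta')\Lambda\otimes\nabla\sr$.

Now let $\beta\to1$ and $\beta'\to0$ pointwise on $(0,\infty)$, with $\beta$ and $\rho\beta'$
uniformly bounded. The fields $m,\Lambda,G,f$ vanish a.e.\ on $\{\rho=0\}$. Dominated convergence
gives \eqref{mom2} and the formula for $\nabla m$, for $t>0$. The flux $\F$ is locally integrable
in time up to $t=0$ with values in distributions, and $m$ is weakly continuous with $m(0)=m_0$.
Hence \eqref{mom} holds with its initial value. \qed

\begin{remark}\label{BDL}
If $\nabla\sqrt{\rho_0}\in L^2$, one may also let $\beta(\rho)\to\rho$ in \eqref{cut}, since
$\rho\in L^2_tL^\infty$. So these solutions satisfy the weak formulation with test functions
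$\rho\varphi$ used in \cite{BDL03,DM15} as well.
\end{remark}

\subsection{Consequences for the quasineutral limit}
From here to the end of Section \ref{S8} we assume the hypotheses of the Main Theorem. Constants
do not depend on $\la$. By \eqref{energy},
\begin{equation}\label{b1}
\|\Lambda\|_{L^\infty_tL^2}+\|E\|_{L^\infty_tL^2}+\sqrt\ka\|\nabla\rho\|_{L^\infty_tL^2}
+\|\pi(\rho)\|_{L^\infty_tL^1}+\|S\|_{L^2_tL^2}\le C\quad\text{on }(0,\infty).
\end{equation}
Moreover, for each $\tau>0$ and all small $\la$,
\begin{equation}\label{b2}
\BD(\tau)\le C_\tau .
\end{equation}
In case (A) this is immediate from \eqref{BD}, and $C_\tau$ does not depend on $\tau$. In case (B)
we have $\delta|\log\la|\to0$. Hence, for small $\la$, $\delta/\ka=\delta^3\la^{-2}\le\la^{-2}$
and $e^{-\tau/(3\delta)}\le\la^2$, which proves \eqref{b2}. Since $E$ is a gradient, we also have
\begin{equation}\label{b3}
\|E\|_6\le C\|\nabla E\|=C\|\sigma\| .
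\end{equation}

\section{Strong convergence of the density}\label{S5}

The Poisson equation gives
\begin{equation}\label{d0}
\|\sr-1\|^2\le\int(\rho-1)(\sr-1)\,dx=-\la\int E\cdot\nabla\sr\,dx\le\la\|E\|\,\|\nabla\sr\| .
\end{equation}
We use \eqref{d0} in case (A). In case (B) we use \eqref{L2} and $|\sr-1|\le|\rho-1|$. In both
cases
\begin{equation}\label{d1}
\sr-1\to0\ \text{ in }L^\infty(0,\infty;L^2),\qquad m-\Lambda\to0\ \text{ in }L^\infty(0,\infty;L^1),
\end{equation}
and the same holds for the initial data. By \eqref{b2} and
$\|\nabla\rho\|^2\le\la\|\sigma\|\,\|\Delta\rho\|$,
\begin{equation}\label{d2}
\int_\tau^\infty\|\rho-1\|^2dt\le C_\tau\la^2,\qquad
\int_\tau^\infty\ka\|\nabla\rho\|^2dt\le C_\tau\la\sqrt\ka .
\end{equation}
Let $\Sigma_1(t)=\{x:\rho(t,x)\notin[\frac12,2]\}$. For a.e.\ $t>\tau$, \eqref{d0} and the
definition of $\sigma$ give
\begin{equation}\label{d3}
|\Sigma_1|\le C_\tau\la,\qquad|\Sigma_1|^{1/2}\le\|(1+\rho)\one_{\Sigma_1}\|\le C\la\|\sigma\| .
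\end{equation}
By Sobolev's inequality, every measurable set $\Sigma$ satisfies
\begin{equation}\label{d4}
\|\rho^{\gamma/2}\one_\Sigma\|\le|\Sigma|^{1/2}+C|\Sigma|^{1/3}\|\nabla\rho^{\gamma/2}\| .
\end{equation}

\begin{lemma}\label{F0}
The tensor $\F$ is bounded in $L^2(0,T;H^{-4})$, and $\F_0\to0$ in $L^1(0,T;H^{-4})$.
\end{lemma}
\begin{proof}
Recall that $L^1+L^2\subset H^{-2}$. By \eqref{d1}, $\rho-1\to0$ in $L^\infty_t(L^1+L^2)$. By
\eqref{L2}, $\ka\|\rho-1\|^2\le C\la$. Hence $\ka\Delta(\rho^2-1)\to0$ in $L^\infty_tH^{-4}$.
Since $\rho^\gamma-1=(\gamma-1)\pi(\rho)+\gamma(\rho-1)$, the bound on $\F$ follows from
\eqref{b1}.

It remains to show that $\ka|\nabla\rho|^2$ and $\pi(\rho)$ tend to zero in $L^1(0,T;L^1)$. They
are bounded in $L^\infty_tL^1$, so it suffices to argue on $(\tau,T)$. There we use
\eqref{d2}--\eqref{d4} and $\pi(\rho)\le C(\rho-1)^2+C\rho^\gamma\one_{\Sigma_1}$.
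\end{proof}

\section{Compactness of the velocity}\label{S6}

We now show that $\Lambda$ neither concentrates nor oscillates in space. When $\ka$ is small, the
bounds above allow thin layers of vacuum, across which $\T$ does not control differences of the
velocity. We therefore treat the slow and the fast parts of the fluid separately.

Fix $0<\tau<T$, a compact set $K$ and $\alpha\in(0,1)$. Choose $\beta\in C_c^\infty(0,\infty)$
with
\[
0\le\beta\le1,\qquad\beta=1\text{ on }[\tfrac12,2],\qquad|\rho\beta'(\rho)|\le\alpha ;
\]
a slowly varying function of $\log\rho$ will do. Let $\chi\in C_c^\infty(B(0,2))$ be radial, with
$0\le\chi\le1$ and $\chi=1$ on the closed unit ball. Set
\[
k=\la^{-5/8},\qquad\theta=\beta(\rho)\chi(u/k),\qquad F(\rho,u)=\theta u .
\]
The exponent is chosen so that both $\la^{-1}k^{-5/3}$ and $k\la^{2/3}$ tend to zero; each equals
$\la^{1/24}$. In this section $C$ may depend on $\tau,T,K$, but not on $\alpha$.

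\subsection{Fast particles and extreme densities}

\begin{proposition}\label{virial}
We have $\displaystyle\limsup_{\la\to0}\int_\tau^T\!\!\int_K(1-\theta)|\Lambda|^2\,dxdt\le C\alpha$.
\end{proposition}

\begin{proof}
We work on the time interval $(\tau/2,2T)$. Apply Lemma \ref{renorm} to each component of $F$ and
subtract the result from \eqref{mom2}. This gives
\begin{equation}\label{ghost}
\begin{gathered}
\partial_t\big((1-\theta)m\big)+\dive\big((1-\theta)\Lambda\otimes\Lambda\big)
=\dive\big((\Id-F_u)G\big)+R,\\
R=(\Id-F_u)f+G:\nabla F_u+\rho^{3/2}F_\rho\tr S .
\end{gathered}
\end{equation}
The functions $1-\theta$ and $\Id-F_u$ are uniformly bounded. They vanish outside
$\Sigma=\Sigma_1\cup\Sigma_2$, where $\Sigma_2=\{\frac12\le\rho\le2,\ |u|>k\}$. By \eqref{b1},
$|\Sigma_2|\le Ck^{-2}$. Together with \eqref{d3}, this shows that $|\Sigma|\to0$ uniformly in
time, and that
\[
N:=\|(1+\rho)\one_\Sigma\|\le C\big(\la\|\sigma\|+k^{-1}\big)\longrightarrow0\quad\text{in }L^2_t .
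\]
We estimate the terms of \eqref{ghost} in $L^1(\R^3)$. First,
\[
\|(1-\theta)m\|_1+\|(\Id-F_u)G\|_1\le CN\big(\|\Lambda\|+\|S\|+\ka\|\Delta\rho\|\big).
\]
For the electric force, \eqref{b3} and \eqref{d3} give
\begin{align*}
\frac1\la\int_\Sigma\rho|E|\,dx
&\le\frac{C\|\sigma\|}\la\Big(\|\rho\one_{\Sigma_1}\|\,|\Sigma_1|^{1/3}+|\Sigma_2|^{5/6}\Big)\\
&\le C\la^{1/3}\|\sigma\|^2+C\la^{-1}k^{-5/3}\|\sigma\| .
\end{align*}
For the other two parts of $f$,
\[
\int_\Sigma\big(|\nabla\rho^\gamma|+\ka|\Delta\rho||\nabla\rho|\big)dx
\le2\|\rho^{\gamma/2}\one_\Sigma\|\,\|\nabla\rho^{\gamma/2}\|+\ka\|\Delta\rho\|\,\|\nabla\rho\| .
\]
By \eqref{b2}, \eqref{d2} and \eqref{d4}, the right hand sides of these three estimates tend to
zero in $L^1_t$.

Finally, we have $|F_{uu}|\le C\beta/k$, $|F_{u\rho}|\le C|\beta'|$ and $|F_\rho|\le|\beta'||u|$.
Hence
\begin{align*}
\big\|G:\nabla F_u\big\|_1+\big\|\rho^{3/2}F_\rho\tr S\big\|_1
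&\le C_\alpha k^{-1}\big(\|S\|+\ka\|\Delta\rho\|\big)\|\T\|\\
&\quad+C\alpha\Big(\|S\|\,\|\nabla\sr\|+\ka\|\Delta\rho\|\,\|\nabla\rho\|+\|\Lambda\|\,\|S\|\Big).
\end{align*}
Altogether, $(1-\theta)m$ and $(\Id-F_u)G$ tend to zero in $L^1_{t,x}$, and
$\limsup\|R\|_{L^1_{t,x}}\le C\alpha$.

We test \eqref{ghost} with $\vartheta(t)\,x/\langle x\rangle$, where
$\langle x\rangle=(1+|x|^2)^{1/2}$ and $0\le\vartheta\in C_c^\infty(\tau/2,2T)$ equals one on
$[\tau,T]$. This is allowed because all the densities and fluxes are integrable on $\R^3$. Since
$\nabla(x/\langle x\rangle)\ge\langle x\rangle^{-3}\Id$, we obtain
\[
\limsup_{\la\to0}\iint\vartheta\,(1-\theta)\frac{|\Lambda|^2}{\langle x\rangle^3}\,dxdt\le C\alpha .
\qedhere
\]
\end{proof}

\subsection{Compactness in space}

\begin{proposition}\label{space}
We have $\displaystyle\lim_{r\to0}\limsup_{\la\to0}\|\Lambda-\eta_r*\Lambda\|_{L^2((\tau,T)\times K)}=0$.
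\end{proposition}

\begin{proof}
Let $V=\theta u$, which belongs to $H^1$ for a.e.\ $t$. Then $\nabla V=g_1+g_2$, with
$g_1=F_u\nabla u$ and $g_2=F_\rho\otimes\nabla\rho$. We have $\|g_1\|\le C_\alpha\|\T\|$. The field
$g_2$ is supported in $\Sigma_1$, so by \eqref{d3}
\[
\|g_2\|_{6/5}\le C_\alpha k\|\nabla\sr\|\,|\Sigma_1|^{1/3}\le C_\alpha k\la^{2/3}\|\sigma\|^{2/3}
\longrightarrow0\quad\text{in }L^2_t .
\]
By Plancherel's theorem and the embedding $L^{6/5}\subset\dot H^{-1}$,
\[
\|V-\eta_r*V\|\le Cr\|g_1\|+C\|g_2\|_{6/5}.
\]
Moreover $\Lambda-V=(1-\theta)\Lambda+(\sr-1)V$, and $\|(\sr-1)V\|\le2k\la\|\sigma\|\to0$ in
$L^2_t$. We apply Proposition \ref{virial} on a neighbourhood of $K$ and find, for $r\le1$,
\[
\limsup_{\la\to0}\|\Lambda-\eta_r*\Lambda\|_{L^2((\tau,T)\times K)}\le C\sqrt\alpha+C_\alpha r .
\]
Let $r\to0$ and then $\alpha\to0$.
\end{proof}

\section{Convergence of the electric field and of the plasma oscillations}\label{S7}

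The continuity and Poisson equations give $\la\partial_tE=-\QQ m$. Together with \eqref{mom}, this
shows that the filtered unknowns
\[
U^\la=\PP m,\qquad W^\la=e^{it/\la}(\QQ m+iE)
\]
solve equations with no singular term:
\begin{equation}\label{filt}
\partial_tU^\la=\PP\dive\F,\qquad\partial_tW^\la=e^{it/\la}\,\QQ\dive\F .
\end{equation}
By \eqref{b1}, \eqref{d1} and Lemma \ref{F0}, they are bounded in $L^\infty(0,T;H^{-2})$ and in
$C^{1/2}([0,T];H^{-5})$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly in
$H^{-5}$, uniformly on each interval $[0,T]$, to a pair $(U,W)$.

Now $m-\Lambda\to0$ in $L^\infty_tH^{-2}$, and $\Lambda,E$ are bounded in $L^\infty_tL^2$. It
follows that $U,W\in C_w([0,\infty);L^2)$, that $(U,W)(0)=(U_0,W_0)$, and that
\begin{equation}\label{weak}
\esssup_{0<t<T}\ \sup_{\varphi\in\mathcal K}\Big(|\langle\PP\Lambda-U,\varphi\rangle|
+\big|\big\langle e^{it/\la}(\QQ\Lambda+iE)-W,\varphi\big\rangle\big|\Big)\longrightarrow0
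\end{equation}
for every compact subset $\mathcal K$ of $L^2$. We write $\Wt=e^{-it/\la}W$.

\begin{proposition}\label{strong}
The fields $\Lambda-U-\re\Wt$ and $E-\im\Wt$ tend to zero in $L^2(0,T;L^2_{loc})$.
\end{proposition}
\begin{proof}
Let $g$ be either of the two fields. It is bounded in $L^\infty_tL^2$, so it suffices to argue on
$(\tau,T)\times K$. For fixed $r$, \eqref{weak} applied to the translates of $\eta_r$ shows that
$\eta_r*g\to0$ uniformly on this set. On the other hand,
$\lim_{r\to0}\limsup_\la\|g-\eta_r*g\|_{L^2((\tau,T)\times K)}=0$. This holds for $\Lambda$ by
Proposition \ref{space}, for $E$ by \eqref{b3} and \eqref{b2}, and for $U$ and $W$ because they
are fixed functions.
\end{proof}

\begin{proposition}\label{visc}
Weakly in $L^2((0,\infty)\times\R^3)$, we have $S\rightharpoonup D(U)$ and
$e^{it/\la}S\rightharpoonup\frac12\nabla W$. For every $t>0$,
\begin{equation}\label{lsc}
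\liminf_{\la\to0}\int_0^t\|S\|^2ds\ge\frac12\int_0^t\big(\|\nabla U\|^2+\|\nabla W\|^2\big)ds .
\end{equation}
\end{proposition}
\begin{proof}
On $(\tau,T)$ the function $\sr-1$ is bounded in $L^\infty_tH^1$ and tends to zero in
$L^\infty_tL^2$. By density, $\int_\tau^T|\langle\nabla\sr,g\rangle|\,dt\to0$ for every fixed
$g\in L^1_tL^2$. In view of Proposition \ref{strong}, both $\Lambda\otimes\nabla\sr$ and
$e^{it/\la}\Lambda\otimes\nabla\sr$ tend to zero in the sense of distributions for $t>0$.

Take the symmetric part of $\nabla m=\sr\,\T+2\Lambda\otimes\nabla\sr$. By \eqref{d1} we may
replace $\sr S$ by $S$ and $m$ by $\Lambda$. Proposition \ref{strong} and the Riemann--Lebesgue
lemma give $\Lambda\rightharpoonup U$ and $e^{it/\la}\Lambda\rightharpoonup\frac12W$. Since
$\nabla W$ is symmetric, this identifies the two weak limits. In particular $\nabla U$ and
$\nabla W$ belong to $L^2_{t,x}$, and $\|D(U)\|^2=\frac12\|\nabla U\|^2$.

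Put $M=D(U)+\re\nabla\Wt$. Both $\int_0^t\langle S,M\rangle$ and $\int_0^t\|M\|^2$ converge to the
right hand side of \eqref{lsc}. The inequality $\|S\|^2\ge2\langle S,M\rangle-\|M\|^2$ concludes
the proof.
\end{proof}

\section{Proof of the Main Theorem}\label{S8}

\noindent{\bf(i)} This is \eqref{d1} and \eqref{d2}.

\medskip\noindent{\bf(ii)} This is Proposition \ref{strong}.

\medskip\noindent{\bf(iii)} By (ii), up to an error that tends to zero in $L^1(0,T;L^1_{loc})$,
\begin{align*}
E\otimes E-\tfrac12|E|^2\Id-\Lambda\otimes\Lambda
={}&-U\otimes U-\tfrac14|W|^2\Id-\re\big(e^{-it/\la}(U\otimes W+W\otimes U)\big)\\
&-\re\big(e^{-2it/\la}(W\otimes W-\tfrac14(W\cdot W)\Id)\big).
\end{align*}
The error is also bounded in $L^\infty_tL^1(\R^3)$. We may therefore test it against
$\nabla\PP\varphi$ and $\nabla\QQ\varphi$, which vanish at infinity when $\varphi$ is a test
function. By Lemma \ref{F0}, Proposition \ref{visc} and the Riemann--Lebesgue lemma,
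\[
\F\rightharpoonup-U\otimes U-\tfrac14|W|^2\Id+D(U),\qquad
e^{it/\la}\F\rightharpoonup-\tfrac12(U\otimes W+W\otimes U)+\tfrac12\nabla W
\]
against such fields. Since $\dive(U\otimes W-W\otimes U)$ is divergence free,
$\frac12\QQ\dive(U\otimes W+W\otimes U)=\QQ(U\cdot\nabla W)$. Passing to the limit in \eqref{filt}
gives \eqref{limit}.

We have $\|\Lambda\|^2+\|E\|^2=\|\PP\Lambda\|^2+\|\QQ\Lambda+iE\|^2$. So \eqref{energy},
\eqref{weak} and \eqref{lsc} give \eqref{limen} for a.e.\ $t$. By weak continuity it holds for all
$t$.

\medskip\noindent{\bf(iv)} Let $g$ be bounded in $L^\infty_tL^2$ and tend to zero in
$L^2_tL^2_{loc}$. Then the same is true of $\PP g$ and $\QQ g$. Indeed, the kernels of these
operators decay like $|x|^{-3}$, so the part of $g$ in $|x|>L$ contributes $O(L^{-3/2})$ on a fixed
compact set. Hence (ii) gives $\PP\Lambda-U\to0$ and $\QQ\Lambda-\re\Wt\to0$ in $L^2_tL^2_{loc}$.
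The limit of $\iint|\QQ\Lambda|^2$ follows from the Riemann--Lebesgue lemma.

If $W_0\neq0$, weak continuity shows that $W$ does not vanish identically on $(0,T)$. Since
$e^{it/\la}\QQ m\rightharpoonup\frac12W$, the field $\QQ m$ does not tend to zero in $L^1_{loc}$.
If $m$ converged a.e., then $\Lambda$ would converge locally in measure, hence strongly in
$L^1_{loc}$. This would give $e^{it/\la}\Lambda\rightharpoonup0$, which is false.

\medskip\noindent{\bf(v)} Let $U_*\in C([0,T];H^1)\cap L^2(0,T;H^2)$ be the strong solution with
datum $U_0$ \cite{L34}. Note that $U_*\in L^2_tL^\infty$. The second equation of \eqref{limit},
with drift $U_*$ and datum $W_0$, has a solution $W_*=\QQ W_*$ in the same class. This follows by
Galerkin approximation from the estimate
\[
\frac d{dt}\|\nabla W_*\|^2+\|\Delta W_*\|^2\le2\|U_*\|_\infty\|\nabla W_*\|\,\|\Delta W_*\| .
\]
The pair $(U_*,W_*)$ satisfies \eqref{limen} with equality, and it is an admissible test function
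for \eqref{limit}. We use the classical weak--strong argument. Put $v=U-U_*$ and $z=W-W_*$.
Subtracting the equations for $\langle U,U_*\rangle$ and $\re\langle W,W_*\rangle$ from the sum of
the two energy relations, we get
\begin{align*}
\|v(t)\|^2+\|z(t)\|^2+\int_0^t\big(\|\nabla v\|^2+\|\nabla z\|^2\big)
&\le2\int_0^t\big(\langle v\cdot\nabla v,U_*\rangle+\re\langle v\cdot\nabla z,W_*\rangle\big)\\
&\le\int_0^t\Big(\|\nabla v\|^2+\|\nabla z\|^2
 +\big(\|U_*\|_\infty^2+\|W_*\|_\infty^2\big)\|v\|^2\Big).
\end{align*}
By Gronwall's lemma, $(U,W)=(U_*,W_*)$ on $[0,T]$. So the whole sequence converges, and $W=0$ on
$[0,T]$ if $W_0=0$.

The values of $U$ and $W$ on $[0,T]$ form a compact subset of $L^2$. Expanding the squares and
using \eqref{weak}, \eqref{energy} and equality in \eqref{limen}, we obtain, uniformly for a.e.\
$t\in[0,T]$,
\begin{align*}
\tfrac12\|\Lambda-U-\re\Wt\|^2&+\tfrac12\|E-\im\Wt\|^2
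 +\int\Big(\pi(\rho)+\frac\ka2|\nabla\rho|^2\Big)dx\\
&=\En(t)-\tfrac12\|U(t)\|^2-\tfrac12\|W(t)\|^2+o(1)\\
&\le\frac12\int_0^t\big(\|\nabla U\|^2+\|\nabla W\|^2\big)ds-\int_0^t\|S\|^2ds+o(1).
\end{align*}
The inequality \eqref{lsc} is uniform in $t\in[0,T]$, because its left side involves monotone
functions of $t$ and its right side is continuous. So the last line is at most $o(1)$. \qed

\section{Optimality}\label{S9}
\subsection{The oscillation cannot be removed}
Take $\ka=1$, $\rho_0=1$, $E_0=0$ and $m_0=\nabla\phi$, with $0\ne\phi\in C_c^\infty(\R^3)$. These
data satisfy the assumptions of \cite{DM15}; see also Remark \ref{BDL}. Here $U_0=0$,
$W_0=\nabla\phi$ and $T_*=\infty$. By part (v), for every $T$,
\[
\sqrt{\rho^\la}u^\la-\cos(t/\la)\,e^{t\Delta/2}\nabla\phi\longrightarrow0,\qquad
\la\nabla\Phi^\la+\sin(t/\la)\,e^{t\Delta/2}\nabla\phi\longrightarrow0
\]
in $L^\infty(0,T;L^2(\R^3))$. By part (iv), the gradient part of the momentum does not tend to
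zero, and the momentum does not converge a.e. This contradicts parts (ii) and (iv) of the main
theorem of \cite{DM15}. In the argument given there, the Laplacian added to form a Klein--Gordon
operator also appears in the forcing, and that term is not small over the rescaled time interval
of length $T/\la$.

\subsection{The threshold for the capillarity}

\begin{proposition}\label{sharp}
Suppose that $\ka\le C\la^2$. There are smooth data with bounded energies, and there is $t_0>0$,
such that no sequence of weak solutions satisfies $\rho^\la\to1$ in measure on
$(0,t_0)\times B(0,1)$.
\end{proposition}

\begin{proof}
Let $\phi\in C_c^\infty(\R^3)$ satisfy $0\le\phi\le\frac12$ and $\phi=\frac12$ on $B(0,1)$. Take
$m_0=0$ and $\Phi_0=\phi\cos(x_1/\la)$. Then
\[
\rho_0=1+\la^2\Delta\Phi_0=1-\phi\cos(x_1/\la)+O(\la),
\]
and $\En_0\le C(1+\ka/\la^2)$ is bounded. Choose nonnegative functions $\zeta\in C_c^\infty(1,2)$
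and $\psi\in C_c^\infty(B(0,1))$ with $\zeta(5/4)>0$ and $\psi\ne0$. Then
$\int\zeta(\rho_0)\psi\,dx\to c>0$.

A weak solution has $\rho\in C([0,T];L^2_{loc})$, and $\rho\in W^{1,1}_{loc}$ for $t>0$. The chain
rule gives $\partial_t\zeta(\rho)+\dive(\zeta u)+(\rho\zeta'-\zeta)\dive u=0$, so
\[
\Big|\frac d{dt}\int\zeta(\rho)\psi\,dx\Big|\le C\big(\|\Lambda\|+\|S\|\big).
\]
By \eqref{energy}, $\int\zeta(\rho(t))\psi\,dx\ge c-o(1)-C(t+\sqrt t)$. This exceeds $c/2$ on an
interval $[0,t_0]$ that does not depend on $\la$, whereas $\zeta(1)=0$.
\end{proof}

Together with \eqref{L2}, this shows that $\ka/\la^2\to\infty$ is the exact condition under which
bounded energy forces $\rho^\la\to1$.

Two questions are left open. First, if $\la^2\ll\ka\lesssim\la^2\log^2\la$ and (A) fails, we
obtain the convergence of the density but not the rest of the Main Theorem. We expect that the
logarithm can be removed. Second, in the situation of (v), we do not know whether $W_0=0$ forces
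$W=0$ after the time $T_*$. This would follow from uniqueness for the second equation of
\eqref{limit} when the drift is only a Leray solution.

\begin{thebibliography}{99}

\bibitem{AHM20}
P.~Antonelli, L.~E.~Hientzsch and P.~Marcati, \emph{On the low Mach number limit for quantum
Navier--Stokes equations}, SIAM J. Math. Anal. \textbf{52} (2020); arXiv:1902.00402.

\bibitem{AS22}
P.~Antonelli and S.~Spirito, \emph{Global existence of weak solutions to the
Navier--Stokes--Korteweg equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{39}
(2022), 171--200.

\bibitem{BD06}
D.~Bresch and B.~Desjardins, \emph{On the construction of approximate solutions for the 2D viscous
shallow water model and for compressible Navier--Stokes models}, J. Math. Pures Appl. \textbf{86}
(2006), 362--368.

\bibitem{BDD05}
D.~Bresch, B.~Desjardins and B.~Ducomet, \emph{Quasi-neutral limit for a viscous capillary model
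of plasma}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 1--9.

\bibitem{BDL03}
D.~Bresch, B.~Desjardins and C.-K.~Lin, \emph{On some compressible fluid models: Korteweg,
lubrication, and shallow water systems}, Comm. Partial Differential Equations \textbf{28} (2003),
no.~3--4.

\bibitem{CDH26}
M.~Caggio, D.~Donatelli and L.~E.~Hientzsch, \emph{Inviscid incompressible limit for capillary
fluids with density-dependent viscosity}, J. Evol. Equ. \textbf{26} (2026), article 43.

\bibitem{DM12}
D.~Donatelli and P.~Marcati, \emph{Analysis of oscillations and defect measures for the
quasineutral limit in plasma physics}, Arch. Ration. Mech. Anal. \textbf{206} (2012), 159--188.

\bibitem{DM15}
D.~Donatelli and P.~Marcati, \emph{Quasineutral limit, dispersion and oscillations for Korteweg
type fluids}, SIAM J. Math. Anal. \textbf{47} (2015). Statements are quoted from arXiv:1408.5346.

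\bibitem{G96}
E.~Grenier, \emph{Oscillations in quasineutral plasmas}, Comm. Partial Differential Equations
\textbf{21} (1996), 363--394.

\bibitem{JLL09}
Q.~Ju, F.~Li and H.~Li, \emph{The quasineutral limit of compressible Navier--Stokes--Poisson
system with heat conductivity and general initial data}, J. Differential Equations \textbf{247}
(2009), 203--224.

\bibitem{JLW08}
Q.~Ju, F.~Li and S.~Wang, \emph{Convergence of the Navier--Stokes--Poisson system to the
incompressible Navier--Stokes equations}, J. Math. Phys. \textbf{49} (2008), 073515.

\bibitem{JP26}
A.~J\"ungel and F.~Philipp, \emph{Global existence analysis for a class of compressible
Navier--Stokes--Korteweg equations}, arXiv:2608.14044.

\bibitem{LV18}
I.~Lacroix-Violet and A.~Vasseur, \emph{Global weak solutions to the compressible quantum
Navier--Stokes equation and its semi-classical limit}, J. Math. Pures Appl. \textbf{114} (2018),
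191--210.

\bibitem{L34}
J.~Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math.
\textbf{63} (1934), 193--248.

\bibitem{LY15}
Y.~Li and W.-A.~Yong, \emph{Quasi-neutral limit in a 3D compressible
Navier--Stokes--Poisson--Korteweg model}, IMA J. Appl. Math. \textbf{80} (2015).

\bibitem{LP92}
P.-L.~Lions and B.~Perthame, \emph{Lemmes de moments, de moyenne et de dispersion}, C. R. Acad.
Sci. Paris S\'er. I Math. \textbf{314} (1992), 801--806.

\bibitem{LV95}
P.-L.~Lions and C.~Villani, \emph{R\'egularit\'e optimale de racines carr\'ees}, C. R. Acad. Sci.
Paris S\'er. I Math. \textbf{321} (1995), 1537--1541.

\bibitem{M01}
N.~Masmoudi, \emph{From Vlasov--Poisson system to the incompressible Euler system}, Comm. Partial
Differential Equations \textbf{26} (2001), 1913--1928.

\bibitem{VY16}
A.~Vasseur and C.~Yu, \emph{Global weak solutions to the compressible quantum Navier--Stokes
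equations with damping}, SIAM J. Math. Anal. \textbf{48} (2016), 1489--1511.

\bibitem{WY18}
H.~Wang and J.~Yang, \emph{Inviscid quasi-neutral limit of a Navier--Stokes--Poisson--Korteweg
system}, Math. Model. Anal. \textbf{23} (2018), 205--216.

\bibitem{WJ06}
S.~Wang and S.~Jiang, \emph{The convergence of the Navier--Stokes--Poisson system to the
incompressible Euler equations}, Comm. Partial Differential Equations \textbf{31} (2006),
571--591.

\end{thebibliography}
\end{document}
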